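# Conversion of three-qubit entanglement: exact probabilities versus finite sets of monotones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal probability of converting one pure three-qubit state into another by local operations is determined on an explicit open set of pairs in the GHZ class. It is given by a sum of three hyperbolic distances and is attained by one filter per qubit. For states with equal concurrences and threetangle this gives, on an explicit range, a closed expression for the cost of lowering the Kempe invariant $I_5$. It follows that no finite set of entanglement monotones determines three-qubit conversion probabilities. On every open set of states, any $m$ monotones overestimate some probability by a factor of at least $e^{\kappa/m}$, with $\kappa>0$. Finite sets fail even when all tangles are held fixed. The conclusion extends to every system of three or more parties, in contrast to the bipartite case. An explicit measurement also shows that neither $I_5$ nor the function of it proposed by Gingrich is a monotone.

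## I. Introduction

The single-copy entanglement of a pure bipartite state is described by finitely many numbers. The largest probability of converting $\psi$ into $\phi$ by local operations and classical communication (LOCC) is [1]

$$
P(\psi\to\phi)=\min_n \frac{E_n(\psi)}{E_n(\phi)},\tag{1}
$$

where the $E_n$ are the tail sums of the Schmidt weights. For more parties, Eq. (1) remains true if the minimum runs over all entanglement monotones [2]. By a monotone we mean a nonnegative function of pure states that does not increase on average under LOCC. Constants are allowed, and ratios with $E_n(\phi)=0$ are omitted. We call a set of monotones *complete* if Eq. (1) holds with it.

For three qubits, almost all states belong to the GHZ class [3]. Their local unitary orbits have five continuous parameters: the concurrences $C_{12},C_{13},C_{23}$, the threetangle $\tau_3$ [4], and the Kempe invariant [5]

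$$
I_5=3\,\mathrm{tr}\,(\rho_1\otimes\rho_2)\rho_{12}-\mathrm{tr}\,\rho_1^3-\mathrm{tr}\,\rho_2^3 .
$$

Osterloh [6] studied families with fixed tangles. He argued that $I_5$ adds no information on their entanglement, and reported numerical evidence that it is a monotone. Gingrich [7] had shown that some monotone must depend on $I_5$, and had proposed a candidate. He also asked for a minimal set generating all monotones, leaving open whether it is finite. A polynomial monotone depending on $I_5$ was constructed in Ref. [8]. More recently, the range of $I_5$ at fixed tangles was determined [9], and $I_5$ was related to controlled teleportation [10].

Much less is known about $P$ itself. Deterministic conversions in the GHZ class are classified [11]. The optimal probability is known when the target is the GHZ state [12], and there are bounds when the source is the GHZ state [13]. Separable conversions can be described through the stabilizer of the state [14]. If the stabilizer is trivial, as for generic states of five or more qubits, local filters are optimal [15] and an infinite complete set of monotones is known [16]. These last results do not cover three qubits, whose stabilizer is continuous and noncompact. The impossibility theorems for finite complete sets in Ref. [17] use mixed states.

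Here we determine $P$ on an explicit open set of pairs of three-qubit states (Theorem 1). To our knowledge, it was not known on any open set. We deduce that no finite set of monotones is complete, whether or not its members have $SL(2,\mathbb C)$ invariance (Theorem 2).

Section II introduces coordinates and tests $I_5$ for monotonicity. Section III gives lower and upper bounds on $P$, and Section IV shows when they coincide. Section V treats states with fixed tangles, Section VI treats finite sets of monotones, and Section VII concludes.

## II. The Kempe invariant and the tangles as coordinates

We use the normal form of Ref. [18], labelled as in Ref. [6]:

$$
\lambda_1|000\rangle+\lambda_0e^{i\varphi}|100\rangle+\lambda_2|110\rangle+\lambda_3|101\rangle+\lambda_4|111\rangle .
$$

For $\tau_3=4\lambda_1^2\lambda_4^2>0$, put $\eta=\lambda_0e^{i\varphi}-\lambda_2\lambda_3/\lambda_4$. The state then equals

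$$
(\lambda_1|0\rangle+\eta|1\rangle)|00\rangle+\lambda_4^{-1}|1\rangle(\lambda_3|0\rangle+\lambda_4|1\rangle)(\lambda_2|0\rangle+\lambda_4|1\rangle).\tag{2}
$$

The concurrences are $C_{12}=2\lambda_1\lambda_2$, $C_{13}=2\lambda_1\lambda_3$ and $C_{23}=2\lambda_4|\eta|$. With $\theta=-\arg\eta$, the known normal-form expression for $I_5$ [7,9] reads

$$
I_5=1-\tfrac34\left(\tau_3+C_{12}^2+C_{13}^2+C_{23}^2+C_{12}C_{13}C_{23}\cos\theta\right).\tag{3}
$$

In the W class, Eq. (3) holds with $\tau_3=0$ and $\cos\theta=-1$ [6].

Let $\mathcal C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$. For $r\ge0$ and $z=(t,\theta)\in\mathcal C$, define

$$
G(r,z)=\begin{pmatrix}e^{t}\cosh r&e^{i\theta}\sinh r\\ e^{-i\theta}\sinh r&e^{-t}\cosh r\end{pmatrix}.
$$

Every positive $2\times2$ matrix of determinant one has this form. A GHZ-class state is proportional to $(g_1\otimes g_2\otimes g_3)\Omega$, where $\Omega=|000\rangle+|111\rangle$ and $g_j\in SL(2,\mathbb C)$. Write $g_j^\dagger g_j=G(r_j,z_j)$ and $z=z_1+z_2+z_3$. Comparison with Eq. (2) identifies $\theta$ with the angle in Eq. (3), and gives

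$$
\sinh r_j=\frac{C_{kl}}{\sqrt{\tau_3}}\qquad(\{j,k,l\}=\{1,2,3\}).
$$

Since $\tau_3$ has degree four and is $SL(2,\mathbb C)^{\otimes3}$ invariant,

$$
\frac1{\sqrt{\tau_3}}=\tfrac12\|(g_1\otimes g_2\otimes g_3)\Omega\|^2=\cosh t\prod_j\cosh r_j+\cos\theta\prod_j\sinh r_j .\tag{4}
$$

The decomposition of $\Omega$ into two product vectors is unique [3]. Its product stabilizer is therefore generated by diagonal operators and by the flip of all three qubits. The matrix

$$
S(t,\theta)=\mathrm{diag}\left(e^{(t-i\theta)/2},e^{-(t-i\theta)/2}\right)
$$

acts as a *translation*: $S(y)^\dagger G(r,z)S(y)=G(r,z+y)$. The flip sends $z$ to $-z$. Hence the product operators $g$ with $g\Omega=\psi$, for normalized $\psi$, give exactly the operators

$$
g^\dagger g=\frac{\sqrt{\tau_3}}2\bigotimes_jG(r_j,z_j),\qquad z_1+z_2+z_3=\pm z.\tag{5}
$$

We write $\psi=(r;z)$. These coordinates fix the state up to local unitaries, and complex conjugation reverses $\theta$. They are a hyperbolic version of the parameters of Ref. [11].

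Before turning to $P$, we test the two monotones suggested by the numerics of Refs. [6,7]. Consider

$$
\chi_\epsilon=\sqrt\epsilon\,|100\rangle+\sqrt{(1-\epsilon)/2}\,(|010\rangle+|001\rangle).
$$

For this state,

$$
I_5=\tfrac14-\tfrac34\epsilon^2+\tfrac32\epsilon^3,\qquad \Sigma:=\sum_j\mathrm{tr}\,\rho_j^2=2-2\epsilon+3\epsilon^2.
$$

Measure the first qubit with the Kraus operators $\mathrm{diag}(\sqrt{10/19},0)$ and $\mathrm{diag}(\sqrt{9/19},1)$. This turns $\chi_{1/20}$ into $\chi_0$ or $\chi_{1/10}$, each with probability $1/2$.

On average, $I_5$ drops from $0.2483125$ to $0.247$. A projective measurement of all qubits instead raises it to $1$. So $I_5$ is monotone in neither direction, as is stated in passing in Ref. [9].

Under the first measurement, $\Sigma I_5$ drops on average from $0.47365609375$ to $0.47326$. Gingrich's candidate $\sigma_{ABC}=3-\Sigma I_5$ therefore increases, and is not a monotone either. Both violations persist for nearby GHZ-class states.

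## III. Local filters and a two-parameter family of monotones

The matrices $G(r,z)$ form hyperbolic three-space [19], with the translation-invariant distance $d(G,H)=\log\lambda_{\max}(G^{-1}H)$. Explicitly,

$$
\cosh d\big(G(r,0),G(r',(t,\theta))\big)=\cosh r\cosh r'\cosh t-\sinh r\sinh r'\cos\theta .\tag{6}
$$

The line element is $dr^2+\cosh^2 r\,dt^2+\sinh^2r\,d\theta^2$. We call $r=0$ the *axis* and a surface of constant $r>0$ a *tube*.

For a source $\psi=(r;z)$ and a target $\phi=(r';z')$, put

$$
d_j(y)=d\big(G(r_j,0),G(r_j',y)\big),\qquad D(y)=\min_{y_1+y_2+y_3=y}\ \sum_jd_j(y_j).
$$

Choose $g_j,h_j\in SL(2,\mathbb C)$ representing source and target, with translations realizing $D(z-z')$. The filter $h_jg_j^{-1}$ has squared norm $e^{d_j}$. Rescaling each filter to norm one and using Eq. (4) gives

$$
P(\psi\to\phi)\ \ge\ \sqrt{\frac{\tau_3(\psi)}{\tau_3(\phi)}}\;e^{-D(z-z')}.\tag{7}
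$$

This is a protocol with one successful branch, as in Ref. [12]. The right-hand side tends to one as the states approach each other. Together with $P(\psi\to\phi)\ge P(\psi\to\chi)P(\chi\to\phi)$, this shows that $P$ is continuous on the GHZ class.

For an upper bound we minimize the monotones of Ref. [16] over the stabilizer. Put $x=(1,-1)^T$, and for $Z\in\mathcal C$ let $x_Z=S(-Z)x\otimes x\otimes x$. On the GHZ class define

$$
E_Z(\psi)=\tfrac14\inf\{\|g\,x_Z\|^2:\ g\text{ a product operator},\ g\Omega=\psi\},
$$

and set $E_Z=0$ elsewhere.

Let $K_n$ be product operators with $\sum_n K_n^\dagger K_n\le1$ and $K_n\psi=\sqrt{P_n}\,\psi_n$. If $g$ is admissible for $\psi$, then $K_ng/\sqrt{P_n}$ is admissible for each GHZ-class outcome $\psi_n$. Therefore

$$
\sum_nP_nE_Z(\psi_n)\le\tfrac14\sum_n\|K_ng\,x_Z\|^2\le\tfrac14\|g\,x_Z\|^2 .
$$

Sources outside the GHZ class have no GHZ-class outcomes. So $E_Z$ is a monotone under all separable operations, including LOCC with unboundedly many rounds.

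To evaluate it, set

$$
f_r(t,\theta)=\log\tfrac12\langle x|G(r,(t,\theta))|x\rangle=\log(\cosh r\cosh t-\sinh r\cos\theta),
$$

$$
M_r(W)=\min_{w_1+w_2+w_3=W}\ \sum_jf_{r_j}(w_j).
$$

Equation (5) then gives

$$
E_Z(\psi)=\sqrt{\tau_3(\psi)}\,\exp\min\{M_r(Z-z),\,M_r(Z+z)\}.\tag{8}
$$

**Lemma 1.** *The functions $D$ and $M_r$ depend only on $|t|$ and $|\theta|\in[0,\pi]$, and are nondecreasing in each. At $(t,\theta)$, their minima are attained by three vectors in the rectangle with opposite corners $0$ and $(t,\theta)$ whose sum in $\mathbb R^2$ is $(t,\theta)$.*

*Proof.* The first statement holds for $d_j$ and $f_{r_j}$ by inspection. Any splitting with $|\theta_j|\le\pi$ has $\sum|t_j|\ge|t|$ and $\sum|\theta_j|\ge|\theta|$. Give all components the appropriate common sign, and shrink them to reach the required sum or any smaller one. No term increases. ∎

We need some facts about geodesics. With arc length $s$, they have the form

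$$
G(s)=e^sQ_++e^{-s}Q_-,
$$

where $Q_\pm\ge0$ have rank one. Along a geodesic,

$$
\cosh^2r=G_{00}G_{11}=|(Q_+)_{01}|^2e^{2s}+|(Q_-)_{01}|^2e^{-2s}+\text{const}.\tag{9}
$$

This is strictly convex unless the geodesic is the axis.

Call a geodesic a *ray* if $Q_-x=0$. Every point lies on a ray, and $r\to\infty$ along a ray as $s\to-\infty$. Any geodesic with nondiagonal $Q_-$ can be translated into a ray.

As a function on hyperbolic space, $f$ is a Busemann function. It is 1-Lipschitz, because $e^{-d}G\le H\le e^dG$, and it grows at unit rate along rays. The rays are therefore its gradient lines, and $\dot r=\partial_rf$ along them. We call a point *incoming* if $\partial_rf\le0$ and *outgoing* otherwise. From now on, $\nabla$ denotes derivatives in $(t,\theta)$ only.

Suppose that $r_j>r_j'>0$, so that each $d_j$ is smooth. Let $(y_1,y_2,y_3)$ attain $D(z-z')$ as in Lemma 1. Consider the geodesic from $G(r_j,0)$ to $G(r_j',y_j)$. Since $r$ decreases somewhere along it, Eq. (9) shows that $Q_-$ is not diagonal. Translate it into a ray, on which the source lies at $G(r_j,u_j)$ and the target at $G(r_j',w_j)$. Then

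$$
w_j-u_j=y_j,\qquad f_{r_j'}(w_j)-f_{r_j}(u_j)=d_j(y_j).\tag{10}
$$

The inequality $f_{r_j'}(w)-f_{r_j}(u)\le d_j(w-u)$ holds everywhere and is tight at $(u_j,w_j)$. Thus

$$
\nabla f_{r_j}(u_j)=\nabla f_{r_j'}(w_j)=\nabla d_j(y_j)=:\xi .\tag{11}
$$

The vector $\xi$ is independent of $j$, because the $y_j$ minimize $\sum_j d_j$.

Now put

$$
W=\sum_j w_j,\qquad Z=z'+W=z+\sum_j u_j,
$$

and consider two conditions:

- **(A)** The triple $(w_1,w_2,w_3)$ attains $M_{r'}(W)$.
- **(B)** $M_{r'}(Z+z')\ge M_{r'}(Z-z')$.

If both hold, Eq. (8) gives

$$
E_Z(\phi)=\sqrt{\tau_3(\phi)}\,e^{\sum_j f_{r'_j}(w_j)},\qquad E_Z(\psi)\le\sqrt{\tau_3(\psi)}\,e^{\sum_j f_{r_j}(u_j)} .
$$

By Eq. (10), the upper bound $E_Z(\psi)/E_Z(\phi)$ then meets the lower bound (7). The main difficulty is (A), which asks for a global minimum of a nonconvex function.

## IV. Optimality of local filters

Define

$$
\beta=\sum_{j=1}^3\arcsin\frac{\sinh r_1'}{\sinh r_j\cosh r_j}.\tag{12}
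$$

**Theorem 1.** *Let $\psi=(r;t,\theta)$ and $\phi=(r';t',\theta')$ be GHZ-class states with $r_j\ge r_j'>0$ for all $j$. Then*

$$
\boxed{\;P(\psi\to\phi)=\sqrt{\frac{\tau_3(\psi)}{\tau_3(\phi)}}\;e^{-D(z-z')}\;}\tag{13}
$$

*for both LOCC and separable operations, in each of the following cases.*

*(a) The concurrences of the target satisfy*

$$
\frac1{C'_{23}}\ge\frac1{C'_{12}}+\frac1{C'_{13}},\tag{14}
$$

*one has $t\ge t'\ge0$, and either $0\le\theta'\le\theta\le\pi-\beta$ or $\beta\le\theta\le\theta'\le\pi$.*

*(b) One has $r_j>r'_j$ for all $j$, and both $z$ and $z'$ lie in a sufficiently small neighborhood of a point $z_0\neq-z_0$. This neighborhood can be chosen locally uniformly in the radii.*

Both cases contain open subsets of the ten-dimensional space of pairs of orbits. Case (a) is explicit and does not require the states to be close. Case (b) applies to almost every target. Permutations of the qubits and complex conjugation give further cases.

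We first analyze $f_r$ at a fixed $r>0$. Write

$$
\sigma=\sinh^2r,\qquad \ell=e^{f_r},\qquad v=\frac{\sinh r\cos\theta}{\ell},
$$

$$
\xi=(p,q)=\nabla f_r=\frac{(\cosh r\sinh t,\ \sinh r\sin\theta)}{\ell}.
$$

Differentiation gives

$$
\nabla^2f_r=v\mathbb 1+A,\qquad A=\mathrm{diag}(1,0)-\xi\xi^T,\qquad \partial_rf=\frac{\sigma-v}{\sinh r\cosh r}.
$$

The matrix $A$ depends only on $\xi$. Its eigenvalues are $-\nu$ and $\mu$, with

$$
\nu\ge0,\qquad 0\le\mu\le1,\qquad \mu\nu=q^2,\qquad \mu-\nu=1-|\xi|^2.
$$

The identities $\cos^2\theta+\sin^2\theta=1$ and $\cosh^2t-\sinh^2t=1$ become

$$
v^2+q^2=\sigma\ell^{-2},\qquad(1+v)^2-p^2=(1+\sigma)\ell^{-2}.\tag{15}
$$

Eliminating $\ell$ gives $(v-\sigma)^2=(\sigma-\nu)(\sigma+\mu)$. In particular, $\nu\le\sigma$.

Put $a=\sqrt{\sigma-\nu}$ and $b=\sqrt{\sigma+\mu}\ge a$. Then $v=\sigma\pm ab$, with the upper sign at incoming points and the lower sign at outgoing points. The eigenvalues of the Hessian are

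$$
a(a\pm b)\quad\text{and}\quad b(b\pm a),\tag{16}
$$

on the eigenvectors of $A$ belonging to $-\nu$ and $\mu$, respectively.

Conversely, for each $\xi$ with $\nu(\xi)<\sigma$ there is exactly one incoming point $\zeta_r(\xi)$ with gradient $\xi$. It is given by

$$
v=\sigma+ab,\qquad\ell=\frac1{a+b},\qquad\cosh r\sinh t=p\ell,\qquad e^{i\theta}\sinh r=(v+iq)\ell.\tag{17}
$$

These values satisfy Eq. (15), so they do define a point with the required gradient. The map $\zeta_r$ is smooth, because $ab=\sqrt{\det(\sigma\mathbb 1+A)}$ and $(a+b)^2=2v+1-|\xi|^2$. Its derivative is the inverse Hessian.

At an incoming point, $v>0$ and $q^2\ell^2\le\mu\nu/(\sigma+\mu)\le\nu/(\sigma+1)$. Hence

$$
|\theta|<\frac\pi2,\qquad|\sin\theta|\le\frac{\sqrt\nu}{\sinh r\cosh r}.\tag{18}
$$

We also use the chord length $\delta_r(y)=d(G(r,0),G(r,y))$ within one tube. By Eq. (6),

$$
\cosh\delta_r(t,\theta)=\cosh t+\sinh^2r\,(\cosh t-\cos\theta).\tag{19}
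$$

For $y\ne0$, it is strictly increasing in $r$.

**Lemma 2.** *Assume Eq. (14). Suppose that the gradients $\nabla f_{r'_j}(w_j)$ agree for $j=1,2,3$, and that $w_2,w_3$ are incoming. Then $(w_1,w_2,w_3)$ attains $M_{r'}(w_1+w_2+w_3)$.*

*Proof.* Put $k_j=\sinh r_j'/\sinh r_1'$ for $j=2,3$. Equation (14) says that $1/k_2+1/k_3\le1$. In particular, $r'_2,r_3'>r_1'$.

We first show that every minimizer has the stated form. Minimizers exist, and their three gradients agree. Suppose that $w_j$ is outgoing for $j=2$ or $3$. The ray through it comes from $r=\infty$, so it met the same tube earlier, at a point $w_j-y^*$ with $y^*\ne0$. Then

$$
f_{r'_j}(w_j-y^*)=f_{r'_j}(w_j)-\delta_{r'_j}(y^*),\qquad f_{r'_1}(w_1+y^*)\le f_{r'_1}(w_1)+\delta_{r'_1}(y^*).
$$

Since $\delta_{r'_1}(y^*)<\delta_{r'_j}(y^*)$, transferring $y^*$ to the first qubit strictly lowers the sum. This contradicts minimality.

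It remains to show that at most one triple of the stated form has a given sum. Such a triple is determined by $w_1$, and its sum is

$$
\Phi(w_1)=w_1+\zeta_{r_2'}(\xi)+\zeta_{r_3'}(\xi),\qquad\xi=\nabla f_{r_1'}(w_1).
$$

Here $\xi$ stays in the compact set $\{\nu\le\sinh^2r_1'\}$, on which both maps $\zeta$ are smooth. Thus $\Phi$ lifts to a smooth map of $\mathbb R^2$ that differs from the identity by a bounded map, periodic in $\theta$.

The three Hessians have the form $v_j\mathbb 1+A$ with the same $A$, so they are simultaneously diagonal. The eigenvalues of the Jacobian of $\Phi$ are therefore

$$
1+h_1(h_2^{-1}+h_3^{-1}),
$$

where $h_j$ are corresponding eigenvalues from Eq. (16). We have $h_2,h_3>0$, and the only possible negative value of $h_1$ is $-a_1(b_1-a_1)$. In that case, we use

$$
a_j^2=k_j^2\sinh^2r_1'-\nu\ge k_j^2a_1^2,\qquad b_j\ge b_1,
$$

to obtain

$$
\sum_{j=2,3}\frac{a_1(b_1-a_1)}{a_j(a_j+b_j)}<\frac1{k_2}+\frac1{k_3}\le1 .
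$$

So both Jacobian eigenvalues are positive everywhere.

The lift of $\Phi$ is thus a proper local diffeomorphism of $\mathbb R^2$. By Hadamard's global inverse function theorem, it is a diffeomorphism. It commutes with the $2\pi$ shift, so $\Phi$ is injective on $\mathcal C$. The given triple must therefore coincide with the minimizer. ∎

*Proof of Theorem 1(a).* By continuity we may assume $r_j>r_j'$, since increasing $r_j$ only decreases $\beta$. We verify (A) and (B).

Suppose that $w_j$ is outgoing for $j=2$ or $3$. The segment from source to target starts outside the tube of radius $r_j'$ and arrives from inside. It therefore crosses that tube earlier, at $w_j-y^*$ with $y^*\neq0$. Hence

$$
d_j(y_j-y^*)=d_j(y_j)-\delta_{r_j'}(y^*),\qquad d_1(y_1+y^*)\le d_1(y_1)+\delta_{r_1'}(y^*).
$$

This contradicts the minimality of $(y_1,y_2,y_3)$. So $w_2,w_3$ are incoming, and Eq. (11) and Lemma 2 give (A).

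For (B), write $Z=(T,\Theta)$. By Eqs. (6) and (11) and Lemma 1, $p\ge0$, and $q$ is zero or has the sign of $\theta-\theta'$. Each source point $u_j$ is incoming, by the convexity in Eq. (9) and $r_j>r_j'$. Also $\nu\le\sinh^2r_1'$, because $\xi=\nabla f_{r_1'}(w_1)$.

Equations (17) and (18) now describe $\sum_j u_j$. Its first component is nonnegative. Its angle has the sign of $q$ and modulus at most $\beta$. Since $Z=z+\sum_ju_j$, either angular hypothesis gives $T\ge0$ and $\Theta\in[0,\pi]$. Consequently

$$
|T+t'|\ge|T-t'|,\qquad\cos(\Theta+\theta')\le\cos(\Theta-\theta'),
$$

and Lemma 1 gives (B). ∎

*Proof of Theorem 1(b).* As $z,z'\to z_0$, Lemma 1 gives $y_j\to0$. The geodesic from $G(r_j,0)$ to $G(r_j',y_j)$ has

$$
Q_-\propto e^{d_j(y_j)}G(r_j,0)-G(r_j',y_j).
$$

This depends continuously on $y_j$ and annihilates $x$ at $y_j=0$. So $u_j$, $w_j$ and $W$ tend to zero.

Each $f_{r_j'}$ has a positive definite Hessian at $0$, and is therefore convex on a square around $0$. For small $W$, Lemma 1 confines the minimization to this square. There the equality of gradients in Eq. (11) implies minimality, which proves (A).

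The continuous function $M_{r'}$ has its only minimum at $0$. Since $Z-z'\to0$ while $Z+z'\to2z_0\ne0$, condition (B) follows. All these estimates are locally uniform in the radii. ∎

By continuity, Eq. (13) also holds whenever $r_1'=0$, $r_j\ge r_j'$ and $t\ge t'\ge0$, with no condition on the angles. Indeed, $\theta'$ is then immaterial and can be taken equal to $\theta$, and $\beta\to0$ as $r_1'\to0$ with $r_j>0$. The special case of the GHZ target is the theorem of Ref. [12].

## V. One-parameter families with fixed tangles

We now fix positive values of all four tangles, and hence of the radii. Choosing $t\ge0$, Eq. (4) becomes

$$
\cosh t(\theta)=\frac{\tau_3-C_{12}C_{13}C_{23}\cos\theta}{\sqrt{(\tau_3+C_{12}^2)(\tau_3+C_{13}^2)(\tau_3+C_{23}^2)}} .\tag{20}
$$

The states $\psi_\theta=(r;t(\theta),\theta)$ form the family with constant tangles considered in Ref. [6]. The admissible angles are those for which the right-hand side is at least one, in agreement with Ref. [9]. On $[0,\pi]$, both $t$ and $I_5$ increase with $\theta$. By Eq. (3), $\cos\theta$ and $\cosh t$ are affine functions of $I_5$.

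Assume Eq. (14), so that $r_1$ is the smallest radius. Equation (19) and the triangle inequality give

$$
\sum_j\delta_{r_j}(y_j)\ge\sum_j\delta_{r_1}(y_j)\ge\delta_{r_1}(y_1+y_2+y_3).
$$

Thus $D=\delta_{r_1}$, and Theorem 1(a) takes a closed form.

**Corollary.** *Let the tangles satisfy Eq. (14). For admissible angles $0\le\theta'\le\theta\le\pi-\beta$,*

$$
P(\psi_\theta\to\psi_{\theta'})=X-\sqrt{X^2-1},\tag{21}
$$

*where*

$$
X=\cosh\big(t(\theta)-t(\theta')\big)+\frac{C_{23}^2}{\tau_3}\Big[\cosh\big(t(\theta)-t(\theta')\big)-\cos(\theta-\theta')\Big].
$$

*A single filter on the first qubit is optimal.*

Here $\beta<\pi$ always holds. The first term of Eq. (12) is below $\pi/2$, and the sines of the other two terms add up to less than one. So the Corollary applies to a nontrivial interval whenever $\theta=0$ is admissible and Eq. (14) holds.

As an example, take $\tau_3=4/9$, $C_{12}=C_{13}=1/3$ and $C_{23}=1/6$. Then

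$$
\cosh t=\frac{24-\cos\theta}{5\sqrt{17}},\qquad I_5=\frac{23}{48}-\frac{\cos\theta}{72},\qquad\pi-\beta=\frac\pi4+\arctan\frac14-\arctan\frac17 .
$$

Every decrease of $I_5$ within $0\le\theta\le\pi/4$ succeeds with the optimal probability (21), although no tangle changes.

## VI. No finite set of monotones is complete

**Theorem 2.**

*(i) For every nonempty open set $\mathcal O$ of pure three-qubit states there is $\kappa>0$ with the following property. For any $m$ monotones $E_1,\dots,E_m$, some $\psi,\phi\in\mathcal O$ have $P(\psi\to\phi)>0$ and*

$$
\min_{n}\frac{E_n(\psi)}{E_n(\phi)}\ \ge\ e^{\kappa/m}\,P(\psi\to\phi).
$$

*(ii) Within any nontrivial interval of states covered by the Corollary, the same holds with $e^{\kappa/m^2}$ in place of $e^{\kappa/m}$.*

*(iii) Let $(\omega,\psi)$ denote the state $\psi$ delivered with heralded probability $\omega\in(0,1]$. Write $(\omega,\psi)\succeq(\omega',\phi)$ if $\omega P(\psi\to\phi)\ge\omega'$. There is no finite set of real functions $F_n$ such that this relation holds exactly when $F_n(\omega,\psi)\ge F_n(\omega',\phi)$ for all $n$.*

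Part (iii) assumes no continuity, convexity or linearity in $\omega$. It shows that the obstruction does not come from the ratio form of Eq. (1).

*Proof.* Suppose we have more than $m$ pairs $(\psi_i,\phi_i)$ whose probabilities $P_{il}=P(\psi_i\to\phi_l)>0$ satisfy

$$
P_{il}P_{li}\ge e^{2\varepsilon}P_{ii}P_{ll}\qquad(i\ne l).\tag{22}
$$

If every pair had a monotone with ratio below $e^\varepsilon P_{ii}$, two pairs $i\neq l$ would share one, say $E$. Monotonicity would then give

$$
P_{il}P_{li}\le\frac{E(\psi_i)}{E(\phi_l)}\,\frac{E(\psi_l)}{E(\phi_i)}<e^{2\varepsilon}P_{ii}P_{ll},
$$

a contradiction. For (i) and (ii), it thus suffices to construct such pairs.

(i) Choose a state $(r';z_0)$ in $\mathcal O$ with all $r'_j>0$ and $z_0\ne-z_0$. Take $r_j$ slightly larger than $r_j'$. For $y$ in a small square around $0$, the states

$$
\psi^y=(r;z_0+y/2),\qquad \phi^y=(r';z_0-y/2)
$$

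have representatives in $\mathcal O$. Theorem 1(b) gives

$$
P(\psi^y\to\phi^{\tilde y})=\sqrt{\tau_3(\psi^y)/\tau_3(\phi^{\tilde y})}\;e^{-D((y+\tilde y)/2)}.
$$

By Eq. (6), each $d_j$ has a positive definite Hessian at $0$, so it is strongly convex on a small square. Take minimizing splittings of $y$ and $\tilde y$ as in Lemma 1, and average them. Using $|y-\tilde y|^2\le3\sum_j|y_j-\tilde y_j|^2$, we obtain a constant $c>0$ with

$$
D(y)+D(\tilde y)-2D\big((y+\tilde y)/2\big)\ge c\,|y-\tilde y|^2.\tag{23}
$$

A square of side $h$ contains a grid of more than $m$ points $y^{(i)}$ at mutual distance at least $h/(2\sqrt m)$. The threetangles cancel in Eq. (22), which therefore holds with $\varepsilon=\kappa/m$ and $\kappa=ch^2/8$.

(ii) Restrict to an open interval on which $t(\theta)>0$, and put $\gamma(\theta)=G(r_1,(t(\theta),\theta))$. By the Corollary, for $\theta'<\theta$,

$$
L(\theta,\theta'):=-\log P(\psi_\theta\to\psi_{\theta'})=d(\gamma(\theta),\gamma(\theta')).
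$$

Suppose that $\partial_\theta\partial_{\theta'}L$ vanished identically. Integrating over $[\theta_2,\theta_3]\times[\theta_1,\theta_2-\epsilon]$ and letting $\epsilon\to0$ would give

$$
L(\theta_3,\theta_1)=L(\theta_3,\theta_2)+L(\theta_2,\theta_1).
$$

Three distinct points of one tube would then lie on a geodesic. This contradicts the strict convexity in Eq. (9).

Hence, on some square of side $h$, the mixed derivative has a fixed sign and modulus at least some $c>0$. Choose $m+1$ equally spaced points $(\theta_i,\theta_i')$ on the rising diagonal if the sign is positive, and on the falling diagonal otherwise. Integration gives

$$
L(\theta_i,\theta_i')+L(\theta_l,\theta_l')-L(\theta_i,\theta_l')-L(\theta_l,\theta_i')\ge ch^2/m^2\qquad(i\ne l).
$$

This is Eq. (22) with $\varepsilon=ch^2/(2m^2)$.

(iii) We construct the standard example of order-dimension theory [20]. Suppose $m$ functions suffice. Take the pairs from (i), with weights

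$$
\omega_i=c_0\,\tau_3(\psi_i)^{-1/2}e^{D(y^{(i)})/2},\qquad\omega_i'=c_0\,\tau_3(\phi_i)^{-1/2}e^{\kappa/m-D(y^{(i)})/2},
$$

where $c_0>0$ is small enough that all weights are at most one. By Eq. (23), $(\omega_i,\psi_i)\succeq(\omega_l',\phi_l)$ holds exactly when $i\ne l$.

Each diagonal pair must be excluded by some $F_n$, so one function $F$ excludes two pairs $i\ne l$. Then

$$
F(\omega_i,\psi_i)<F(\omega_i',\phi_i)\le F(\omega_l,\psi_l)<F(\omega_l',\phi_l)\le F(\omega_i,\psi_i),
$$

which is impossible. ∎

The same pairs rule out finite complete sets in any system of at least three parties with local dimensions at least two. Embed the three qubits by a product isometry $V$, leaving any further parties in fixed pure states. The compressed Kraus operators $V^\dagger K_nV$ are product operators, and their squared moduli sum to at most the identity. The upper bound of Section III therefore still applies, and the probabilities used above are unchanged.

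Gingrich [7] showed that a concave nondecreasing function of given monotones, vanishing at the origin, cannot improve on the smallest of their ratios and $1$. Since the set of all monotones is complete, Theorem 2 implies that his minimal generating set cannot be finite.

## VII. Conclusions

We have determined the optimal conversion probability on open sets of pairs of three-qubit states, and shown that one filter per qubit attains it there. On the range of Section V, the result is a closed expression for the cost of lowering the Kempe invariant at fixed tangles.

The tangles suffice for the classification under stochastic local operations, as emphasized in Ref. [6]. For conversion probabilities they do not suffice, and no finite number of additional monotones repairs this. The failure occurs in every open set of states, and also along curves on which only $I_5$ varies. Together with Vidal's formula, this shows that in finite dimension a finite complete set of monotones for pure-state conversion probabilities exists for two parties and never for three or more.

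Equation (13) is not claimed for all pairs. Outside the cases treated here, Eqs. (7) and (8) give lower and upper bounds, and the general probability remains open. Theorem 2 concerns probabilistic conversion, and does not exclude finite criteria for deterministic conversion such as those of Ref. [11].

## References

[1] G. Vidal, Phys. Rev. Lett. **83**, 1046 (1999).

[2] G. Vidal, J. Mod. Opt. **47**, 355 (2000).

[3] W. Dür, G. Vidal, and J. I. Cirac, Phys. Rev. A **62**, 062314 (2000).

[4] V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A **61**, 052306 (2000).

[5] J. Kempe, Phys. Rev. A **60**, 910 (1999); A. Sudbery, arXiv:quant-ph/0001116.

[6] A. Osterloh, arXiv:0809.2055.

[7] R. M. Gingrich, Phys. Rev. A **65**, 052302 (2002).

[8] O. Oreshkov and T. A. Brun, Phys. Rev. A **73**, 042314 (2006).

[9] W. Song, X.-L. Zong, and M. Yang, arXiv:2609.03864.

[10] J. Shin, M. Choi, J. Lee, S.-W. Lee, and S. Lee, arXiv:2611.37327.

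[11] S. Turgut, Y. Gül, and N. K. Pak, arXiv:0907.3960; H. Tajima, arXiv:1012.1676.

[12] A. Acín, E. Jané, W. Dür, and G. Vidal, Phys. Rev. Lett. **85**, 4811 (2000). See also G. Torun and A. Yildiz, arXiv:1403.1123.

[13] W. Cui, W. Helwig, and H.-K. Lo, arXiv:0910.3295.

[14] G. Gour and N. R. Wallach, arXiv:1103.5096.

[15] G. Gour, B. Kraus, and N. R. Wallach, J. Math. Phys. **58**, 092204 (2017); D. Sauerwein, N. R. Wallach, G. Gour, and B. Kraus, arXiv:1711.11056.

[16] D. Sauerwein, K. Schwaiger, and B. Kraus, arXiv:1808.02819.

[17] G. Gour, arXiv:quant-ph/0504095; C. Datta, R. Ganardi, T. V. Kondra, and A. Streltsov, arXiv:2212.02473.

[18] A. Acín, A. Andrianov, L. Costa, E. Jané, J. I. Latorre, and R. Tarrach, Phys. Rev. Lett. **85**, 1560 (2000).

[19] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature* (Springer, 1999).

[20] B. Dushnik and E. W. Miller, Amer. J. Math. **63**, 600 (1941).
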